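\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\proc}[1]{\textnormal{\textsc{#1}}}
\newcommand{\tail}{\operatorname{end}}
\newcommand{\partner}{\operatorname{partner}}

\title{A quasi-linear algorithm for road coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By Trahtman's Road Coloring Theorem, an aperiodic directed graph with $n$
vertices, all of out-degree $k$, admits a synchronized coloring. B\'eal and
Perrin showed how to compute one in time $O(kn^2)$. We give a deterministic
algorithm which runs in time $O(kn+n\log n)$ and in linear space. This is
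optimal when $k\ge\log n$, and within a logarithmic factor of optimal for
every $k$. Within the same bounds, we compute a coloring of least rank for
any graph with constant out-degree, periodic or not.
\end{abstract}

\section{Introduction}

Suppose that $k$ one-way roads leave each town of a country. One wishes to
paint them with $k$ colors, each color being used once at each town, so
that a single list of colors guides all drivers to the same town, wherever
they set out from. Such a coloring is said to be synchronized. Adler,
Goodwyn and Weiss~\cite{AGW} conjectured that it exists whenever the graph
of the roads is aperiodic, that is, strongly connected with cycle lengths
of gcd $1$. Trahtman~\cite{T09} proved their conjecture. We are concerned
here with the time needed to find the coloring.

A colored graph is a finite automaton, and a synchronized automaton can be
brought back to a known state after an error. This explains the role of
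the problem in coding and in symbolic dynamics (see \cite{BPR,LM}, and the
survey \cite{V22}).

The known algorithms follow a scheme of Culik, Karhum\"aki and
Kari~\cite{CKK}. One exchanges the colors of some edges until a so-called
stable pair of states appears, identifies the two states, and continues
with the quotient automaton. For a graph with $n$ vertices, Trahtman's
algorithm takes time $O(kn^3)$ in the worst case~\cite{T11}. B\'eal and
Perrin~\cite{BP} find each stable pair in time $O(kn)$, and so obtain the
bound $O(kn^2)$, which is the best one that we know of. Since a quotient
may have just one state fewer than the original automaton, a better bound
requires that the automaton should not be scanned again after each
quotient.

In this paper we lower the complexity to $O(kn+n\log n)$. The exchanges of
colors that we use come from Trahtman's proof, as does the idea of counting
the states which lie on cycles of a fixed color, say red. What is new is an
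amortization over the whole sequence of quotients. An exchange may remove
many states from the red cycles. We show that it then lengthens the longest
red path by at least as much, and that the excess yields stable pairs until
it has been entirely folded onto the cycles. As a result, fewer than $4n$
exchanges suffice for the whole computation. Each is chosen by looking at a
bounded number of states, which we locate in logarithmic time with a
variant of the Euler tour trees of Henzinger and King~\cite{HK99}.

The graph has $kn$ edges, so the algorithm is optimal for $k\ge\log n$. For
bounded $k$ we do not reach the linear bound that one may hope for, and we
know no superlinear lower bound. For Eulerian graphs, we replace the
logarithm by the inverse Ackermann function.

It is worth comparing this with the problem of testing whether a
\emph{given} coloring is synchronized. The best known bound for the test is
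$O(kn^2)$~\cite{E90}, and it is an open problem to improve it~\cite{Sz26}.
Our algorithm never performs such a test. In the opposite direction,
deciding whether an aperiodic graph has a coloring which is not
synchronized is NP-complete~\cite{DR26}.

Section~\ref{s.road} fixes the notation and states the main result.
Section~\ref{s.algo} gives the outline of the algorithm, and
Section~\ref{s.stable} explains how stable pairs are produced and counts
the exchanges. Data structures and complexity are the subject of
Section~\ref{s.complexity}. Periodic graphs are considered in
Section~\ref{s.periodic} and Eulerian graphs in Section~\ref{s.euler}. The
pseudocode of the low-level procedures is in Section~\ref{s.code}.

\section{The Road Coloring Theorem}\label{s.road}

Let $A$ be an alphabet with $k$ letters. All our automata are complete and
deterministic. Thus an \emph{automaton} is a finite directed multigraph on
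a set $Q$ of \emph{states}, in which the edges leaving each state are
labeled bijectively by $A$. We write $p\cdot w$ for the end of the path
which starts at $p$ and has label $w\in A^*$, and $P\cdot w$ for the set of
states $p\cdot w$ with $p\in P$.

A \emph{recoloring} of an automaton is an automaton with the same graph and
possibly other labels. An automaton is \emph{irreducible} if its graph is
strongly connected. Its \emph{period} is then the gcd of the lengths of its
cycles, and it is \emph{aperiodic} if the period is $1$. A state is a
\emph{bunch} if all the edges leaving it have the same end. These notions
do not depend on the labels.

The \emph{rank} of an automaton is the least cardinality of a set
$Q\cdot w$, and a set $Q\cdot w$ of this cardinality is a \emph{minimal
image}. If $I$ is a minimal image, then every word $u$ acts injectively on
$I$, and $I\cdot u$ is a minimal image. An automaton of rank $1$ is
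\emph{synchronized}.

\begin{theorem}[Trahtman~\cite{T09}]\label{t.road}
Every aperiodic automaton has a synchronized recoloring.
\end{theorem}

Our main result is the following. Its proof does not assume
Theorem~\ref{t.road}. The automaton is given by its transition table, and
the model is the usual random access machine with words of $O(\log(kn))$
bits.

\begin{theorem}\label{t.main}
A synchronized recoloring of an aperiodic automaton with $n$ states and $k$
letters can be computed deterministically in time $O(kn+n\log n)$ and space
$O(kn)$.
\end{theorem}

\section{An algorithm for finding a synchronized coloring}\label{s.algo}

We fix a letter $a$ and call \emph{red} the edges labeled $a$. To
\emph{flip} an edge which is not red is to exchange its label with that of
the red edge having the same origin.

A pair of states $(p,q)$ is \emph{stable} if for every word $u$ there is a
word $v$ such that $p\cdot uv=q\cdot uv$. Stability is an equivalence
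relation. For transitivity, let $(p,q)$ and $(q,r)$ be stable; given $u$,
choose $v$ with $p\cdot uv=q\cdot uv$, and then $w$ with
$q\cdot uvw=r\cdot uvw$. It is also a \emph{congruence}, which means that
it is preserved by the action of the letters. Hence the least congruence
containing a given stable pair consists of stable pairs.

The \emph{quotient} of an automaton by a congruence has the classes
$\bar p$ as states, with $\bar p\cdot b=\overline{p\cdot b}$ for $b\in A$.
The \emph{image} of the edge labeled $b$ leaving $p$ is the edge labeled
$b$ leaving $\bar p$. A quotient of an irreducible automaton is
irreducible.

The next lemma is due to Culik, Karhum\"aki and Kari~\cite{CKK} for rank
$1$; see \cite{BP} for the general case. We recall the argument.

\begin{lemma}\label{l.lift}
Let $\B$ be the quotient of an automaton $\A$ by a congruence consisting of
stable pairs, and let $\B'$ be a recoloring of $\B$. Let $\A'$ be obtained
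by giving each edge of $\A$ the label that its image has in $\B'$. Then
$\A'$ is a recoloring of $\A$ with the same rank as $\B'$.
\end{lemma}

\begin{proof}
The edges leaving $p$ are mapped bijectively onto those leaving $\bar p$.
So $\A'$ is an automaton, and $\B'$ is its quotient by the same partition.
In particular, the rank of $\A'$ is at least that of $\B'$.

Let $\bar p=\bar q$. In $\A$ there are two paths with the same label and
the same end, starting at $p$ and at $q$. They have the same image in $\B$,
and hence the same label in $\A'$. Thus a minimal image of $\A'$ meets each
class at most once. Choose $w$ such that $Q\cdot w$ is a minimal image of
$\A'$, and $u$ such that $\bar Q\cdot u$ is a minimal image of $\B'$. The
minimal image $Q\cdot wu$ of $\A'$ is mapped injectively into
$\bar Q\cdot u$, which gives the other inequality.
\end{proof}

The algorithm accepts any irreducible automaton $\A$. It works on a current
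automaton $\B$, which it modifies in two ways only: \proc{Flip}$(e)$ flips
an edge $e$, and \proc{Merge}$(s,s')$ replaces $\B$ by its quotient by the
least congruence containing a stable pair $(s,s')$. These operations are
grouped into rounds, which are described in the next section.

\medskip
\noindent\proc{FindSynchronizedColoring}$(\A)$
\begin{algorithmic}[1]
\State $\B\gets\A$
\While{some state of $\B$ is not a bunch}
  \State \proc{Round}
\EndWhile
\State \proc{Lift}
\end{algorithmic}
\medskip

The procedure \proc{Lift} applies Lemma~\ref{l.lift} to all the quotients,
from the last one to the first. It is called only once.

\begin{proposition}\label{p.correct}
Suppose that the loop ends with an automaton $\B$ having $d$ states. Then
$d$ divides the period of $\A$, and the recoloring of $\A$ computed by
\proc{Lift} has rank $d$. In particular, it is synchronized if $\A$ is
aperiodic.
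\end{proposition}

\begin{proof}
The final automaton is irreducible and all its states are bunches. So all
letters act as the same cyclic permutation, and its rank is $d$. A flip
does not change the graph, and by Lemma~\ref{l.lift} lifting through a
quotient preserves the rank. So the result has rank $d$. Finally, a cycle
of $\A$ is mapped to a closed path of the same length in $\B$, and this
length is a multiple of $d$.
\end{proof}

\section{Finding stable pairs}\label{s.stable}

Throughout this section, $\B$ is an irreducible automaton with set of
states $Q$.

The \emph{orbit} of a state $p$ is the set of states $p\cdot a^i$ with
$i\ge0$. A state is \emph{cyclic} if it lies on a red cycle, and
\emph{transient} otherwise. We denote by $Z$ the set of cyclic states. The
\emph{predecessor} of a cyclic state $r$ is the unique cyclic state $s'$
such that $s'\cdot a=r$. The \emph{level} of $p$ is the least $i$ such that
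$p\cdot a^i$ is cyclic, and this cyclic state is the \emph{root} of $p$.
Thus the level of $p$ is the number of transient states in its orbit.

We write $c(\B)$ for the number of cyclic states. The largest level of a
state is the \emph{level of $\B$}, denoted by $\ell(\B)$, and the states of
that level are \emph{maximal}. Note that $Q\cdot a^j=Z$ if and only if
$j\ge\ell(\B)$. In a quotient, the class of a cyclic state is cyclic.
Taking a quotient therefore increases neither the level nor the number of
transient states.

Suppose that $\ell=\ell(\B)>0$. A \emph{maximal triple} is a triple
$(p,s,s')$ in which $p$ is maximal, $s=p\cdot a^{\ell-1}$, and $s'$ is the
predecessor of the root of $p$. The states $s$ and $s'$ are distinct, and
the root of $p$ is $s\cdot a=s'\cdot a$. No red edge ends in $p$.

Stable pairs are supplied by Trahtman's key lemma, whose proof we include.

\begin{lemma}[Trahtman~\cite{T09}]\label{l.key}
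Suppose that $\ell(\B)>0$ and that all maximal states have the same root.
Then $(s,s')$ is stable for every maximal triple $(p,s,s')$.
\end{lemma}

\begin{proof}
Set $\ell=\ell(\B)$. By irreducibility, $p$ belongs to a minimal image $I$.
The word $a^\ell$ is injective on $I$, so $p$ is the only maximal state of
$I$. Hence $J=I\cdot a^{\ell-1}$ has the form $R\cup\{s\}$ with
$R\subseteq Z$. If $m\ge1$ is a multiple of the lengths of all red cycles,
then $K=J\cdot a^m=R\cup\{s'\}$. Both $J$ and $K$ are minimal images.

Let $u$ be a word and let $Q\cdot w$ be a minimal image. The sets
$J\cdot uw$ and $K\cdot uw$ are contained in $Q\cdot w$ and have the same
cardinality as it, so they are equal to it. The set $R\cdot uw$ misses
exactly one state of $Q\cdot w$. This state is both $s\cdot uw$ and
$s'\cdot uw$.
\end{proof}

\subsection{Thin automata}

The hypothesis of Lemma~\ref{l.key} need not survive a quotient. We use
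instead a condition which does. For $\lambda\ge0$, say that $\B$ is
\emph{$\lambda$-thin} if there is a state $x$ such that every transient
state of $Q\cdot a^\lambda$ lies in the orbit of $x$.

\begin{lemma}\label{l.thin}
\begin{enumerate}
\item An automaton obtained by one flip from an automaton of level
  $\lambda$ is $\lambda$-thin.
\item A quotient of a $\lambda$-thin automaton is $\lambda$-thin.
\item If $\B$ is $\lambda$-thin and $\ell(\B)>\lambda$, then $(s,s')$ is
  stable for every maximal triple $(p,s,s')$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $\B'$ be obtained from $\B$ by flipping an edge leaving $t$. If $t$
is transient in $\B$, set $x=t$. If $t$ is on a red cycle $C$ of $\B$, let
$x$ be the state which follows $t$ on $C$; the orbit of $x$ in $\B'$ then
contains all of $C$. In both cases the orbit of $x$ in $\B'$ contains $t$.

Let $y$ be the end of a red path of length $\lambda$ in $\B'$. If this path
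uses the new red edge, then $y$ is in the orbit of $t$, and so in that of
$x$. Otherwise the path is red in $\B$, so $y$ is on a red cycle of $\B$.
Either this cycle avoids $t$, and $y$ is still cyclic in $\B'$, or it is
$C$, and $y$ is in the orbit of $x$.

2. The quotient map sends $Q\cdot a^\lambda$ onto $\bar Q\cdot a^\lambda$,
cyclic states to cyclic states, and the orbit of $x$ onto that of $\bar x$.

3. Let $\ell=\ell(\B)$ and let $p$ be maximal. Since $\ell-1\ge\lambda$,
the state $p\cdot a^{\ell-1}$ is a transient state of $Q\cdot a^\lambda$,
and so it is in the orbit of $x$. Thus $p$ has the same root as $x$, and
Lemma~\ref{l.key} applies.
\end{proof}

\subsection{Two kinds of flips}

Say that a recoloring $\B'$ of $\B$ \emph{improves} $\B$ if
\[
c(\B')+\ell(\B')\ \ge\ c(\B)+\ell(\B)
\]
and if, moreover, $c(\B')>c(\B)$ or $\ell(\B')>\ell(\B)$. An improvement
may decrease the number of cyclic states, but only by as much as it
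increases the level.

In the next two lemmas we write $c,\ell$ for $c(\B),\ell(\B)$, and
$c',\ell'$ for $c(\B'),\ell(\B')$. Both kinds of flips appear in
\cite{T09} and in \cite{BP}.

The first kind takes place next to a root. If $x$ is not a bunch, the
operation \proc{Divert}$(x)$ flips an edge leaving $x$ whose end is not
$x\cdot a$.

\begin{lemma}\label{l.divert}
Let $x$ be the predecessor of the root of a maximal state, and suppose that
$x$ is not a bunch. Then the automaton $\B'$ obtained by \proc{Divert}$(x)$
improves $\B$.
\end{lemma}

When $\ell=0$, every state is maximal and is its own root, so the lemma
applies to any state which is not a bunch.

\begin{proof}
Let $p$ be the maximal state, $r$ its root and $C$ the red cycle of $r$.
Let $P$ be the set of the $\ell$ transient states in the orbit of $p$. Let
$q\ne r$ be the end of the flipped edge, and let $Z'$ be the set of cyclic
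states of $\B'$.

In $\B'$, the red path from $p$ runs through $P$, follows $C$ from $r$ to
$x$, and goes on to $q$. The red cycles other than $C$ are unchanged. So
$Z\cup P$ is contained in the union of $Z'$ and of the new orbit of $p$.
This gives $c+\ell\le c'+\ell'$.

If $r$ is transient in $\B'$, then $p$ has level greater than $\ell$ in
$\B'$. Suppose that $r$ is cyclic in $\B'$. Then so are $q$ and all states
of $C$, and hence $Z\cup\{q\}\subseteq Z'$. If $q$ were in $Z$, the new red
path from $r$ would stay in $Z$. It could not come back to $r$, since no
red edge of $\B'$ leads from $Z$ to $r$. So $q\notin Z$ and $c'>c$.
\end{proof}

The second kind takes place next to a maximal state.

\begin{lemma}\label{l.leaf}
Let $\ell>0$, let $(p,s,s')$ be a maximal triple, and let $\B'$ be obtained
by flipping an edge which ends in $p$. Then exactly one of the following
holds.
\begin{enumerate}
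\item $\B'$ improves $\B$.
\item $c'=c$ and $\ell'=\ell$, and $s$ is in $\B'$ the predecessor of the
  root of a maximal state.
\end{enumerate}
\end{lemma}

\begin{proof}
The two conclusions exclude each other. Let $t$ be the origin of the
flipped edge, and let $u$ be the state $t\cdot a$ in $\B$. Let $r$, $C$ and
$P$ be as in the preceding proof. There are four cases.
\begin{itemize}
\item $t\notin Z\cup P$. The orbit of $p$ avoids $t$, so no red cycle is
  created or destroyed. Thus $c'=c$, and $t$ has level $\ell+1$ in $\B'$.
\item $t=p\cdot a^i$ with $0\le i<\ell$. The flip creates a red cycle of
  length $i+1$ and destroys none. Thus $c'=c+i+1$, and $u$ has level
  $\ell-i-1$ in $\B'$.
\item $t$ is on a red cycle $D\ne C$. The flip turns $D$ into a path from
  $u$ to $t$, which leads to $p$. Thus $c'=c-|D|$, and $u$ has level
  $\ell+|D|$ in $\B'$.
\item $t$ is on $C$. Let $g\ge0$ be the least integer such that
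  $u\cdot a^g=r$ in $\B$. The $g$ states $u,\dots,u\cdot a^{g-1}$ are
  replaced on the cycle by the $\ell$ states of $P$. Thus $c'=c-g+\ell$. In
  $\B'$, the state $u$ has level $g$ and root $r$, and the predecessor of
  $r$ is $s$.
\end{itemize}
In every case $c'+\ell'\ge c+\ell$. We also have $c'>c$ or $\ell'>\ell$,
except possibly in the last case when $g=\ell$. If then $\ell'=\ell$, the
state $u$ is maximal in $\B'$, and the second conclusion holds.
\end{proof}

\subsection{The rounds}

We can now describe a round. It is called only when some state is not a
bunch.

\medskip
\noindent\proc{Round}
\begin{algorithmic}[1]
\State $\lambda\gets\ell(\B)$; \ $\gamma\gets c(\B)$
\If{$\lambda=0$}
  \State \proc{Divert}$(x)$ for a state $x$ which is not a bunch
\Else
  \State let $(p,s,s')$ be a maximal triple
  \If{$s'$ is not a bunch}
    \State \proc{Divert}$(s')$
  \ElsIf{$s$ is a bunch}
    \State \proc{Merge}$(s,s')$ \label{li.bunch}
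  \Else
    \State \proc{Flip}$(e)$ for an edge $e$ ending in $p$ \label{li.leaf}
    \State \textbf{if} $c(\B)=\gamma$ and $\ell(\B)=\lambda$ \textbf{then}
      \proc{Divert}$(s)$ \label{li.second}
  \EndIf
\EndIf
\While{$\ell(\B)>\lambda$} \label{li.while}
  \State let $(p,s,s')$ be a maximal triple
  \State \proc{Merge}$(s,s')$
\EndWhile
\end{algorithmic}
\medskip

The edge $e$ of line~\ref{li.leaf} exists because $\B$ is irreducible, and
it is not red because $p$ is maximal.

\begin{proposition}\label{p.round}
Every pair merged during a round is a stable pair of distinct states, and
the round terminates. It does not increase the level. It decreases by at
least one the quantity
\[
\Phi=(\text{number of states})+(\text{number of transient states}).
\]
\end{proposition}

\begin{proof}
Suppose first that line~\ref{li.bunch} is executed. The states $s$ and $s'$
are bunches with the same successor, so they form a stable pair. The
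quotient has fewer states, and neither the level nor the number of
transient states increases. The final loop is not entered.

In all other cases, let $\B'$ be the automaton obtained when
line~\ref{li.while} is first reached. We claim that $\B'$ improves the
automaton with which the round began, and that it is $\lambda$-thin. If
only one flip is made, this follows from Lemma~\ref{l.divert} or
Lemma~\ref{l.leaf}, together with Lemma~\ref{l.thin}(1). If a second flip
is made at line~\ref{li.second}, the second conclusion of
Lemma~\ref{l.leaf} holds after the first one. The intermediate automaton
then has level $\lambda$ and $\gamma$ cyclic states, and $s$ is not a
bunch. So Lemmas~\ref{l.divert} and~\ref{l.thin}(1) apply to it, and the
claim follows.

Set $c'=c(\B')$ and $\ell'=\ell(\B')$. If $\ell'\le\lambda$, then
$c'>\gamma$. The loop is not entered, and $\Phi$ has decreased.

Suppose that $\ell'>\lambda$. By Lemma~\ref{l.thin}(2), the automaton stays
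$\lambda$-thin during the loop. By Lemma~\ref{l.thin}(3), every pair merged
in the loop is stable. Each merge decreases the number of states, so the
loop ends, with level at most $\lambda$, after at least one merge.

It remains to check that the round has not increased the number of
transient states. Let $N$ be the number of states of $\B'$, and let $p$ be
maximal in $\B'$. The states
\[
p\cdot a^{\lambda},\ p\cdot a^{\lambda+1},\ \dots,\ p\cdot a^{\ell'-1}
\]
are $\ell'-\lambda$ distinct transient states of $\B'$, and they belong to
$Q\cdot a^\lambda$. The automaton at the end of the round is a quotient of
$\B'$ of level at most $\lambda$, so their classes are cyclic. So are the
classes of the $c'$ cyclic states of $\B'$. The number of transient states
at the end of the round is therefore at most
\[
N-c'-(\ell'-\lambda)\ \le\ N-\gamma,
\]
where the inequality holds because $c'+\ell'\ge\gamma+\lambda$. The
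right-hand side is the number of transient states at the beginning of the
round.
\end{proof}

Initially $\Phi<2n$, and a round makes at most two flips. We obtain the
bound on which the complexity rests.

\begin{corollary}\label{c.count}
On an irreducible automaton with $n$ states, the algorithm performs fewer
than $2n$ rounds, fewer than $4n$ flips, and fewer than $n$ calls to
\proc{Merge}.
\end{corollary}

\section{The complexity issue}\label{s.complexity}

We now show how to update $\B$ in place. We deal first with its states and
edges, and then with the red graph.

\subsection{Data structures for the quotient}\label{s.quotient}

A state of $\B$ is a class of states of $\A$, and is represented by one of
its members, its \emph{leader}. An array gives the leader \proc{Find}$(q)$
of the class of $q$ in constant time. When two classes are united, the
leader of the larger one is kept, and the entries of the smaller one are
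rewritten. An entry is rewritten only when the size of its class at least
doubles, so the total cost is $O(n\log n)$.

The edges of $\B$ are represented by the edges of $\A$ which leave a
leader. We call them \emph{live}. We store the label of each live edge, and
the edge $E[x,b]$ with label $b$ leaving the leader $x$. If $\tail(e)$ is
the end of $e$ in $\A$, its end in $\B$ is \proc{Find}$(\tail(e))$. A flip
changes these tables in constant time.

\paragraph{Merging.}
We use the method of Hopcroft and Karp~\cite{HK71}. A stack initially holds
the pair $(s,s')$. Pairs are popped one at a time and replaced by their
leaders $x,y$. If $x\ne y$, the two classes are united, and the pairs
$(\tail(E[x,b]),\tail(E[y,b]))$ are pushed for all $b\in A$.

Each union is forced in every congruence containing $(s,s')$. When the
stack is empty, the pairs $(x,y)$ that were united generate the new
partition, and each of them is sent by each letter into a single class. So
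this partition is the least congruence containing $(s,s')$. There are fewer
than $n$ unions in the whole execution, and thus $O(kn)$ pairs are pushed.

\paragraph{Lifting.}
When $y$ ceases to be a leader in favor of $x$, we record
$\partner(E[y,b])=E[x,b]$ for every letter $b$. An edge and its partner
have the same label at that time, and their origins lie in the same class.
So the image of an edge in the quotient computed by a call to \proc{Merge}
is the live edge reached from it by following partners.

It follows that the iterated lifting of Lemma~\ref{l.lift} gives each edge
that is no longer live the final label of its partner. The procedure
\proc{Lift} copies these labels, going through the unions in reverse
chronological order. This takes time $O(kn)$.

\paragraph{Incoming edges.}
Each leader has a circular doubly linked list of the live edges which end
in its class. When $y$ ceases to be a leader in favor of $x$, the $k$ edges
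leaving $y$ are deleted from their lists, and the lists of $x$ and $y$ are
concatenated. This takes time $O(k)$. An edge ending in a given state of
$\B$ is then available in constant time.

\paragraph{Bunches.}
For each state $x$ of $\A$, number once and for all the edges
$e_1,\dots,e_k$ which leave it. We keep an index $j(x)$, initially $1$,
such that $e_1,\dots,e_{j(x)}$ end in the same class. Classes only grow, so
this property is preserved. To test whether a leader $x$ is a bunch, we
increase $j(x)$ as far as possible. If it reaches $k$, then $x$ is a bunch.
Otherwise $e_1$ and $e_{j(x)+1}$ end in different classes, and one of them
can be used by \proc{Divert}$(x)$. The total cost is $O(kn)$, plus a
constant for each test.

To find a state which is not a bunch, we move a cursor along the list of
states of $\A$, skipping those that are not leaders or are bunches. A
skipped state never has to be considered again. So all these searches
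together require $O(n)$ tests.

\subsection{Data structures for the red graph}

It remains to compute $\ell(\B)$, $c(\B)$ and maximal triples. They depend
only on the map $f\colon x\mapsto x\cdot a$. It is convenient to let $f$ be
a partial map during updates, and to use three operations:
\begin{itemize}
\item \proc{Erase}$(x)$ makes $f(x)$ undefined;
\item \proc{Set}$(x,y)$, where $f(x)$ is undefined, sets $f(x)=y$;
\item \proc{Glue}$(x,y)$, where $x\ne y$ and both $f(x)$ and $f(y)$ are
  undefined, removes $y$, and redirects to $x$ all the states that were
  mapped to $y$.
\end{itemize}

We represent trees by words of parentheses stored in balanced search trees.
This is a known form of Euler tour trees~\cite{HK99}, and the way in which
we find depths and ancestors is standard~\cite{NS,FL}. The additional
point is that the largest distance to a cycle can also be read from such a
word.

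\begin{lemma}\label{l.red}
A partial map $f$ on at most $n$ states can be maintained in space $O(n)$
and in time $O(\log n)$ per operation \proc{Erase}, \proc{Set} or
\proc{Glue}. Whenever $f$ is total, one obtains in time $O(\log n)$ the
number of cyclic states, the largest level and, if the latter is positive,
a maximal triple.
\end{lemma}

\begin{proof}
\emph{Representation.} A connected component of the graph of $f$ contains
either a unique state $\rho$ at which $f$ is undefined, or a unique cycle.
In the second case, one state $\rho$ of the cycle is singled out, and the
value $f(\rho)$ is stored separately. In both cases we call $\rho$ the
\emph{anchor}. The component is a tree with $\rho$ at the top, in which the
parent of $x\ne\rho$ is $f(x)$.

Each state $x$ owns two parentheses, written $[_x$ and $]_x$. If
$y_1,\dots,y_j$ are its children, in any order, set
\[
W(x)=[_x\;W(y_1)\cdots W(y_j)\;]_x .
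\]
The word $W(\rho)$ is stored in the leaves of a 2--3 tree with parent
pointers, and every state points to its two parentheses. Words can be split
and concatenated in time $O(\log n)$~\cite[Chapter~4]{AHU}. The anchor of a
component is given by the first letter of its word.

Give weight $1$ to opening parentheses and $-1$ to closing ones, and extend
the weight $\sigma$ additively to words. Let $\mathrm{pre}(U)$,
$\mathrm{suf}(U)$ and $\mathrm{fac}(U)$ be the largest weights of a prefix,
of a suffix and of a factor of $U$, the empty word being allowed. Then
\begin{align*}
\mathrm{pre}(UV)&=\max\{\mathrm{pre}(U),\ \sigma(U)+\mathrm{pre}(V)\},\\
\mathrm{suf}(UV)&=\max\{\mathrm{suf}(V),\ \mathrm{suf}(U)+\sigma(V)\},\\
\mathrm{fac}(UV)&=\max\{\mathrm{fac}(U),\ \mathrm{fac}(V),\
  \mathrm{suf}(U)+\mathrm{pre}(V)\},
\end{align*}
and the smallest weights satisfy similar formulas. Each node of a 2--3 tree
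stores the weight of the word below it and these six extrema, with pointers
to the first and last letters of factors which attain them. The data of a
node are computed from those of its children in constant time. So splitting
and concatenating still take time $O(\log n)$.

\emph{Updates.} For \proc{Erase}$(x)$, let $\rho$ be the anchor of the
component of $x$. If $x=\rho$, we discard the value $f(\rho)$. Otherwise we
cut the factor $W(x)$ out of $W(\rho)$, and $x$ becomes an anchor. If
$z=f(\rho)$ is defined and lies in the part that was cut out, then the
cycle has been broken. In that case we insert what remains of $W(\rho)$
just after $[_z$, and $\rho$ is no longer an anchor.

For \proc{Set}$(x,y)$, the state $x$ is an anchor. If $y$ is in its
component, we store the value $f(x)=y$. Otherwise we insert $W(x)$ just
after $[_y$.

For \proc{Glue}$(x,y)$, the states $x$ and $y$ are the anchors of two
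components without cycles. Hence no separately stored value is equal to
$y$. We delete the two parentheses of $y$ and insert the rest of $W(y)$
just after $[_x$.

Each operation thus uses a bounded number of splits and concatenations, and
affects a bounded number of components.

\emph{Depths and ancestors.} The depth of $x$ in its tree is the weight of
the prefix which precedes $[_x$. The closing parenthesis of the ancestor at
distance $j\ge0$ from $x$ is the last letter of the shortest factor of
weight $-j-1$ which begins just after $[_x$. We find it by splitting after
$[_x$ and descending the 2--3 tree of the right part, guided by the
weights and the smallest prefix weights. Both queries take time
$O(\log n)$.

\emph{Levels.} Consider a component with a cycle, and set $z=f(\rho)$. The
cycle consists of $z$ and its ancestors, so its length is the depth of $z$
plus one. The root of a state $x$ is the nearest common ancestor of $x$
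and~$z$.

For each position $j$ of $W(\rho)$ other than the last, let $v_j$ be the
state $x$ if the $j$th letter is $[_x$, and the parent of $x$ if it is
$]_x$. The sequence $(v_j)$ is a depth-first walk through the tree. If
$d_j$ is the depth of $v_j$, then for $i\le j$ the difference $d_j-d_i$ is
the weight of the factor occupying positions $i+1,\dots,j$. Moreover, the
nearest common ancestor of $v_i$ and $v_j$ has depth
$\min\{d_i,\dots,d_j\}$. Let $i_0$ be the position of $[_z$. The level of
$v_j$ is then
\[
d_j-\min\{d_i \mid i\text{ lies between $i_0$ and $j$, both included}\}.
\]
Write $W(\rho)=UV$, where $U$ ends with $[_z$. For $j\ge i_0$, this level
is the largest weight of a factor of $V$ ending at position $j$. For
$j\le i_0$, it is the opposite of the smallest weight of a factor of $U$
beginning at position $j+1$. Here empty factors are allowed. The only
factors not accounted for are the prefixes of $U$, of weight at least $0$,
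and the suffixes of $V$, of weight at most $0$. They do not affect the
extrema. The largest level in the component is therefore
\[
\max\bigl\{\,\mathrm{fac}(V),\
-\min\{\sigma(F)\mid F\text{ is a factor of }U\}\,\bigr\}.
\]
If this number is positive, it is attained by a factor of $V$ ending with
some $[_p$, or by a factor of $U$ beginning with some $]_p$. In both cases
$p$ is a state of that level. So the largest level and a state $p$ which
attains it are found in time $O(\log n)$.

We keep the components which have a cycle in a balanced search tree,
ordered by their largest level, and we keep the sum of the lengths of their
cycles. These data are recomputed for the components affected by each
update. They give the number of cyclic states, the largest level $\ell$,
and a maximal state $p$. If $\ell>0$, the state $s$ and the root $r$ are
the ancestors of $p$ at distances $\ell-1$ and $\ell$. Finally, $s'=\rho$
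if $r=z$. Otherwise $s'$ is the ancestor of $z$ whose depth is that of $r$
plus one.
\end{proof}

\subsection{Complexity of the algorithm}

\begin{proposition}\label{p.complexity}
On an irreducible automaton with $n$ states and $k$ letters,
\proc{FindSynchronizedColoring} runs in time $O(kn+n\log n)$ and space
$O(kn)$.
\end{proposition}

\begin{proof}
We use Lemma~\ref{l.red} to maintain, on the set of leaders, the map
\[
f(x)=\proc{Find}(\tail(E[x,a])).
\]
This map is defined even in the middle of a call to \proc{Merge}, and
outside these calls it is the action of $a$ in $\B$. It is built from the
empty map by $n$ operations \proc{Set}. A flip requires one \proc{Erase}
and one \proc{Set}. When $y$ ceases to be a leader in favor of $x$, we
erase the values at $x$ and $y$, glue $y$ to $x$, and set the value at $x$
again.

Apart from the calls to \proc{Merge}, a round makes a bounded number of
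flips, bunch tests and queries, plus a bounded number of queries for each
turn of its final loop. By Corollary~\ref{c.count}, there are $O(n)$
flips, unions, tests and queries in all. The red graph thus costs
$O(n\log n)$, and the operations of Section~\ref{s.quotient} cost
$O(kn+n\log n)$. The tables, the lists and the stack have size $O(kn)$.
\end{proof}

Theorem~\ref{t.main} follows from Propositions~\ref{p.correct},
\ref{p.round} and~\ref{p.complexity}.

\section{The case of periodic graphs}\label{s.periodic}

An irreducible automaton of period $d$ has a recoloring of rank $d$
\cite{BP,BF,T10}, and B\'eal and Perrin compute one in time $O(kn^2)$. Our
algorithm does so without any modification.

\begin{theorem}\label{t.periodic}
Let $\A$ be an irreducible automaton of period $d$, with $n$ states and $k$
letters. The least rank of a recoloring of $\A$ is $d$, and a recoloring of
this rank can be computed in time $O(kn+n\log n)$ and space $O(kn)$.
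\end{theorem}

\begin{proof}
The states can be partitioned into $d$ nonempty sets, indexed by
$\mathbb Z/d\mathbb Z$, so that every edge goes from a set to the next one.
Under any coloring, a word sends these sets into $d$ different sets. So
every recoloring has rank at least $d$. By Proposition~\ref{p.correct}, the
rank of the one that we compute divides $d$, and it is therefore equal to
$d$. The complexity is given by Proposition~\ref{p.complexity}.
\end{proof}

Irreducibility can be dropped as well. Call a strongly connected component
\emph{terminal} if no edge leaves it.

\begin{corollary}
For any automaton with $n$ states and $k$ letters, the least rank of a
recoloring is the sum of the periods of its terminal components. A
recoloring of this rank can be computed in time $O(kn+n\log n)$ and space
$O(kn)$.
\end{corollary}

\begin{proof}
Let $S_1,\dots,S_j$ be the terminal components, with periods
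$d_1,\dots,d_j$. They can be found in time $O(kn)$~\cite{Ta72}. Each of
them is an irreducible automaton, so under any coloring a set $Q\cdot w$
has at least $d_i$ states in $S_i$.

Conversely, recolor each $S_i$ by Theorem~\ref{t.periodic}, and let $w_i$
be a word such that $|S_i\cdot w_i|=d_i$. Any state can be sent into a
terminal component, where it then remains. Treating the states one after
another gives a word $u$ such that
$Q\cdot u\subseteq S_1\cup\dots\cup S_j$. The set $Q\cdot uw_1\cdots w_j$
has at most $d_1+\dots+d_j$ states.
\end{proof}

\section{The case of Eulerian graphs}\label{s.euler}

An irreducible automaton is \emph{Eulerian} if exactly $k$ edges end in
each state. Kari~\cite{K03} proved the Road Coloring Theorem in this case,
starting from a coloring in which the letters act as permutations. With one
such letter, our algorithm no longer needs Lemma~\ref{l.red}. We denote by
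$\alpha$ the inverse Ackermann function.

\begin{proposition}
Let $\A$ be an irreducible automaton with $n$ states and $k$ letters.
Suppose that $\A$ is Eulerian, or that some letter acts as a permutation.
Then a recoloring of least rank can be computed in time $O(kn\,\alpha(n))$.
\end{proposition}

\begin{proof}
If $\A$ is Eulerian, its edges form a $k$-regular bipartite multigraph
between two copies of $Q$. A perfect matching of a regular bipartite
multigraph can be found in time linear in the number of edges~\cite{COS}.
We color the edges of such a matching red. In both cases, we may thus
assume that $a$ acts as a permutation, that is, that the level is $0$.

By Proposition~\ref{p.round}, every round then has $\lambda=0$, and the
value $\gamma$ is not used. After the flip which opens a round, exactly one
state has no incoming red edge. In a quotient, there is at most one such
state. So whenever the final loop of the round is tested, either $a$ is a
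permutation, or there is exactly one state with more than one incoming red
edge, and it has two of them. In the latter case, their origins are the
states $s,s'$ of a maximal triple.

It is therefore enough to keep, for each leader, the list and the number of
its incoming live red edges, together with a doubly linked list of the
leaders for which this number exceeds $1$. A flip or a union updates these
data with a bounded number of steps and calls to \proc{Find}. Apart from
maintaining the classes, the algorithm now takes time $O(kn)$. It makes
$O(kn)$ calls to \proc{Find} and fewer than $n$ unions. With union by size
and path compression, these cost $O(kn\,\alpha(n))$~\cite{Ta75}.
\end{proof}

\section{Pseudocode}\label{s.code}

We collect here the procedures which act on the data structures of
Section~\ref{s.complexity}. The list $H$, initially empty, records the
states which have ceased to be leaders.

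\medskip
\noindent\proc{Flip}(live edge $e$ with origin $x$ and label $b\ne a$)
\begin{algorithmic}[1]
\State exchange the entries $E[x,a]$ and $E[x,b]$, and the labels of these
  two edges
\State \proc{Erase}$(x)$; \ \proc{Set}$(x,\proc{Find}(\tail(e)))$
\end{algorithmic}

\medskip
\noindent\proc{Merge}(stable pair $(s,s')$)
\begin{algorithmic}[1]
\State push $(s,s')$ on an empty stack
\While{the stack is not empty}
  \State pop $(x,y)$; \ $x\gets\proc{Find}(x)$; \ $y\gets\proc{Find}(y)$
  \If{$x\ne y$}
    \State exchange $x$ and $y$ if the class of $y$ is the larger one
    \For{$b\in A$}
      \State push $(\tail(E[x,b]),\tail(E[y,b]))$
      \State $\partner(E[y,b])\gets E[x,b]$
      \State delete $E[y,b]$ from its list of incoming edges
    \EndFor
    \State unite the two classes, with leader $x$; \ append $y$ to $H$
    \State concatenate the lists of incoming edges of $x$ and $y$
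    \State \proc{Erase}$(x)$; \ \proc{Erase}$(y)$; \ \proc{Glue}$(x,y)$
    \State \proc{Set}$(x,\proc{Find}(\tail(E[x,a])))$
  \EndIf
\EndWhile
\end{algorithmic}

\medskip
\noindent\proc{Lift}
\begin{algorithmic}[1]
\For{each state $y$ of $H$, from the last one to the first}
  \For{each edge $e$ of $\A$ leaving $y$}
    \State give $e$ the label of $\partner(e)$
  \EndFor
\EndFor
\State \Return the graph of $\A$ with these labels
\end{algorithmic}

\begin{thebibliography}{99}

\bibitem{AGW}
R.~L. Adler, L.~W. Goodwyn, and B.~Weiss.
Equivalence of topological Markov shifts.
\emph{Israel J. Math.}, 27(1):48--63, 1977.

\bibitem{AHU}
A.~V. Aho, J.~E. Hopcroft, and J.~D. Ullman.
\emph{The Design and Analysis of Computer Algorithms}.
Addison-Wesley, 1974.

\bibitem{BP}
M.-P. B\'eal and D.~Perrin.
A quadratic algorithm for road coloring.
\emph{Discrete Appl. Math.}, 169:15--29, 2014. arXiv:0803.0726.

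\bibitem{BPR}
J.~Berstel, D.~Perrin, and C.~Reutenauer.
\emph{Codes and Automata}.
Cambridge University Press, 2010.

\bibitem{BF}
G.~Budzban and P.~Feinsilver.
The generalized road coloring problem and periodic digraphs.
\emph{Appl. Algebra Eng. Commun. Comput.}, 22(1):21--35, 2011.

\bibitem{COS}
R.~Cole, K.~Ost, and S.~Schirra.
Edge-coloring bipartite multigraphs in $O(E\log D)$ time.
\emph{Combinatorica}, 21(1):5--12, 2001.

\bibitem{CKK}
K.~Culik~II, J.~Karhum\"aki, and J.~Kari.
A note on synchronized automata and road coloring problem.
In \emph{Developments in Language Theory}, LNCS 2295, pages 175--185.
Springer, 2002.

\bibitem{DR26}
D.~D'Angeli and E.~Rodaro.
On totally synchronizing graphs.
arXiv:2607.17335, 2026.

\bibitem{E90}
D.~Eppstein.
Reset sequences for monotonic automata.
\emph{SIAM J. Comput.}, 19(3):500--510, 1990.

\bibitem{FL}
G.~Farina and L.~Laura.
Dynamic subtrees queries revisited: the Depth First Tour Tree.
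arXiv:1502.05292, 2015.

\bibitem{HK99}
M.~R. Henzinger and V.~King.
Randomized fully dynamic graph algorithms with polylogarithmic time per
operation.
\emph{J. ACM}, 46(4):502--516, 1999.

\bibitem{HK71}
J.~E. Hopcroft and R.~M. Karp.
A linear algorithm for testing equivalence of finite automata.
Technical Report 71-114, Cornell University, 1971.

\bibitem{K03}
J.~Kari.
Synchronizing finite automata on Eulerian digraphs.
\emph{Theoret. Comput. Sci.}, 295(1--3):223--232, 2003.

\bibitem{LM}
D.~Lind and B.~Marcus.
\emph{An Introduction to Symbolic Dynamics and Coding}.
Cambridge University Press, 1995.

\bibitem{NS}
G.~Navarro and K.~Sadakane.
Fully functional static and dynamic succinct trees.
\emph{ACM Trans. Algorithms}, 10(3), Article 16, 2014.

\bibitem{Sz26}
M.~Szyku{\l}a.
Synchronizing automata: open problems.
\emph{EPTCS}, 451:33--47, 2026. arXiv:2608.24245.

\bibitem{Ta72}
R.~E. Tarjan.
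Depth-first search and linear graph algorithms.
\emph{SIAM J. Comput.}, 1(2):146--160, 1972.

\bibitem{Ta75}
R.~E. Tarjan.
Efficiency of a good but not linear set union algorithm.
\emph{J. ACM}, 22(2):215--225, 1975.

\bibitem{T09}
A.~N. Trahtman.
The road coloring problem.
\emph{Israel J. Math.}, 172:51--60, 2009.

\bibitem{T10}
A.~N. Trahtman.
A partially synchronizing coloring.
In \emph{Proceedings of CSR 2010}, LNCS 6072, pages 362--370.
Springer, 2010.

\bibitem{T11}
A.~N. Trahtman.
An algorithm for road coloring.
In \emph{Combinatorial Algorithms}, LNCS 7056, pages 349--360.
Springer, 2011. arXiv:0801.2838.

\bibitem{V22}
M.~V. Volkov.
Synchronization of finite automata.
\emph{Russian Math. Surveys}, 77(5):819--891, 2022.

\end{thebibliography}

\end{document}
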